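\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\prf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hspace*{\fill} $\Box$\par\medskip}

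\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large \bf Contact pencils, forms of small slope \\[2mm]
and the Kodaira dimension of $\A_6$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{10mm}
\noindent
We prove that in every characteristic $p\neq 2$ a Siegel modular form of degree $6$ and slope less than $50/7$ is divisible by the weight $14$ form attached to the Leech lattice. Consequently the slope of $\A_6$ is $7$ in all these characteristics, its Kodaira dimension is $0$ for $p>13$ as well as for $p=0$, and over $\C$ its moving slope lies between $50/7$ and $43/6$.

\vspace*{10mm}
\section{Introduction}

The slope of a Siegel cusp form is its weight divided by its vanishing order at the boundary. Forms of small slope control the birational geometry of the moduli space $\A_n$ of principally polarized abelian varieties, because pluricanonical forms come from modular forms of slope at most $n+1$. The infimum of all slopes is called the slope of $\A_n$. The infimum over linear systems without fixed component is called the moving slope.

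Over $\C$ the following is known for $n=6$. Farkas and Verra \cite{FV2} showed that the slope is at least $53/10$. Dittmann, Salvati Manni and Scheithauer \cite{DSS} found a harmonic theta series $\Phi$ for the Leech lattice of weight $14$ and vanishing order $2$, and deduced that $\A_6$ has non-negative Kodaira dimension. Grushevsky, Ibukiyama, Mondello and Salvati Manni \cite{GIMS} bounded the moving slope by $43/6$ under a non-degeneracy hypothesis on $\Phi$. Recently Wang \cite{W} proved that the powers of $\Phi$ are the only forms of slope at most $7$, so that the Kodaira dimension is $0$. He also verified the hypothesis of \cite{GIMS} and showed that the moving slope lies in the interval $(7,43/6]$. His argument uses the Prym locus in $\A_6$ and polar intersections, and one step is carried out by computer. It yields a fixed factor of the leading Fourier--Jacobi coefficient for slopes below $7+1/27$.

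We strengthen these results in two directions. First, we show that $\Phi$ divides every form of slope less than $7+1/7$ (Theorem \ref{gap}). Thus the moving slope of $\A_6$ over $\C$ satisfies
\[ 7+\frac17 \;\leq\; s_{\rm Mov}(\A_6) \;\leq\; 7+\frac16 \, . \]
Secondly, our divisibility theorem holds in every characteristic $p\neq2$. It follows that the slope is $7$ in all these characteristics (Corollary \ref{slope}), and that the Kodaira dimension is $0$ for $p>13$ (Theorem \ref{kodaira}). We also describe the first Fourier--Jacobi coefficient of $\Phi$ geometrically. On the Prym variety of a general double cover of a curve of genus $6$, it cuts out the theta divisor of the Mukai bundle of the curve (Theorem \ref{boundary}). The only thing we need to know about $\Phi$ is that it exists, and \cite{W} is used only for the upper bound $43/6$. We do not determine the exact moving slope. Characteristic $2$ is not treated, and for $3\leq p\leq13$ we obtain only an upper bound for the Kodaira dimension.

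The proof rests on pencils of everywhere tangent canonical curves on the quintic del Pezzo surface. They give rational curves of Hodge degree $7$ and boundary degree $50$ which sweep out the intersection of the divisor of $\Phi$ with the boundary. The idea of bounding the slope of $\A_6$ by sweeping curves in the universal Prym variety of dimension $5$ is taken from \cite{FV2}. The rank $2$ bundle is due to Mukai \cite{Mu}, and the discriminant curves $C_b$ below are the sections of Nikulin surfaces studied in \cite{FV1}. Pencils of plane sextics totally tangent to a fixed conic were used in \cite{FGSV} in connection with the slope of $\A_5$.

Section 2 collects the facts on modular forms that we need. In section 3 we study the theta divisor of the Mukai bundle, and in section 4 we cover it by rational curves. The divisibility theorem is proved in section 5, and the Kodaira dimension is the subject of section 6.

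\section{Siegel modular forms}

This section fixes the notation and describes the boundary of $\A_6$, following \cite{FC} and \cite{M2}.

\medskip
We work over an algebraically closed field $\Bbbk$ of characteristic $p\neq2$, where $p=0$ is allowed. Our results are not affected by enlarging $\Bbbk$, so we assume that it is uncountable.

Let $\fA_n$ be the moduli stack of principally polarized abelian varieties of dimension $n$ over $\Bbbk$ and $\A_n$ its coarse space. Let $\EE$ be the Hodge bundle and $\lambda=\det\EE$. We often write line bundles additively. For $n\geq2$ a Siegel modular form $f$ of degree $n$ and weight $k$ is a section of $k\lambda$. It extends to every toroidal compactification. Its vanishing order $m(f)$ is its order along the boundary divisor of torus rank $1$. Over $\C$ this is the smallest index of a non-zero Fourier--Jacobi coefficient. If $m(f)>0$, the slope of $f$ is $k/m(f)$.

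We use two smooth partial compactifications. The first, $\fA_5'$, is obtained by adding the stratum of torus rank $1$. We denote its boundary divisor by $\delta$ and the universal semi-abelian scheme by $\varpi:\cX\to\fA_5'$. The second, $\fA_6'$, is obtained by adding the strata of the cones $\langle x_1^2\rangle$ and $\langle x_1^2,x_2^2\rangle$. Its boundary $\Delta$ is an irreducible divisor with normal crossings, and its canonical class is $7\lambda-\Delta$.

There is a surjective morphism $j:\cX\to\Delta$ which is \'etale onto the normalization of $\Delta$. The preimage of the singular locus of $\Delta$ is $\varpi^{-1}(\delta)$. Let $\cJ$ be the restriction of the Poincar\'e bundle to the diagonal. It has class $2\Theta$ on the abelian fibres of $\varpi$. Since all fibres are integral, it has a unique extension to $\cX$ which is rigidified along the zero section. Omitting $\varpi^*$, we have
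\begin{equation}\label{normal}
 j^*\lambda=\lambda \, , \qquad j^*\Delta=\delta-\cJ \, .
\end{equation}
Here $-\cJ$ is the normal bundle of a branch of $\Delta$, and $\delta$ is its intersection with the other branch. A form $f\neq0$ of degree $6$ and weight $k$ therefore determines a non-zero section of $j^*(k\lambda-m(f)\Delta)$, its leading Fourier--Jacobi coefficient. On an abelian fibre this bundle has class $2m(f)\Theta$.

\begin{lem}\label{picard}
Every divisor on $\fA_5'$ has the same degree as $\alpha\lambda-\beta\delta$ on all complete curves, for some integers $\alpha$ and $\beta$. If the divisor is effective, then $\alpha\geq0$, with equality only if it is supported on the boundary. The same holds for $\fA_6'$ and $\Delta$.
\end{lem}

\prf
Let $n=5$ or $6$. The boundary of the minimal compactification has codimension $n$. Hence $\fA_n$ is covered by complete curves, on which $\lambda$ is positive, and they can be chosen to meet a given non-zero effective divisor of $\fA_n$ properly and non-trivially.

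The \'etale cohomology group $H^2(\fA_n,\Q_2)$ has dimension $1$. In characteristic $0$ this follows from \cite{Bo}. The dimension does not depend on $p$, because there is a smooth compactification over $\Z$ whose boundary has relative normal crossings \cite{FC}. So the first assertion holds with $\alpha,\beta\in\Q_2$. Now take the Jacobians in a Lefschetz pencil of plane cubics, of curves of type $(2,3)$ on $\PP^1\times\PP^1$ or of plane quartics, and multiply them by a fixed abelian variety. The Hodge and boundary degrees are $(1,12)$, $(2,20)$ and $(3,27)$. Thus $\alpha-12\beta$, $4\beta$ and $9\beta$ are integers, and so are $\alpha$ and $\beta$. The second assertion follows from the first paragraph.
\eop

By \cite[Theorem 4.2]{DSS} there is a complex form $\theta_{\Lambda,h,2}\neq0$ of degree $6$, weight $14$ and vanishing order $2$, and it is unique up to a scalar. The stack $\fA'_6$ is smooth over $\Z$, and modular forms of a given weight over $\Z$ form a finitely generated group \cite[Chapter V]{FC}. So the sections of $14\lambda-2\Delta$ over $\Z$ form an infinite cyclic group. We write $\Phi$ for a generator and for its image over $\Bbbk$. This image is non-zero and satisfies $m(\Phi)\geq2$.

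\section{The theta divisor of the Mukai bundle}

Here we construct a divisor of class $4\Theta$ on a general abelian variety of dimension $5$, and we show that it is reduced and that its Gauss map is dominant. For Prym varieties we refer to \cite{M1} and \cite{B}.

\medskip
Let $S$ be the blow-up of $\PP^2$ in four general points. Let $L$ be the class of a line, $A$ the class of the conics through the four points and $H=A+L=-K_S$. Then $|2H|=\PP^{15}$. A smooth curve $C\in|2H|$ is a canonical curve of genus $6$ in $\PP^5$ which is cut out by quadrics. So it is not hyperelliptic, trigonal or a plane quintic. Hence for a line bundle $N$ on $C$
\begin{equation}\label{clifford}
 h^0(N)\geq2,\,3,\,4 \quad\text{implies}\quad \deg N\geq4,\,6,\,8 \quad\text{respectively.}
\end{equation}

The map $|2H|\dashrightarrow\cM_6$ is dominant. To see this in any characteristic, it suffices to show that $H^0(T_S|_C)=0$ for general $C$. Two of the five conic pencils define a birational morphism $S\to\PP^1\times\PP^1$ which contracts three curves to points with distinct coordinates. As $H^1(S,2A-2H)=H^1(S,-2L)=0$, we have $h^0(C,2A)=3$, and likewise for the other conic classes. So a section of $T_S|_C$ is induced by a vector field on $\PP^1\times\PP^1$. Since $C$ meets each contracted curve in two distinct points, this vector field vanishes at the three points. Hence it is zero.

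A point $\eta$ of order $2$ in $\Pic^0(C)$ defines an \'etale double cover $\pi:\tilde C\to C$ with involution $\iota$. The identity component $P$ of the kernel of $\Nm:\Pic^0(\tilde C)\to\Pic^0(C)$ has dimension $5$ and cotangent space $H^0(K_C\otimes\eta)$. The polarization of the Jacobian restricts to twice a principal polarization $\Theta$ on $P$. The Prym map is dominant in this dimension \cite[Section 6]{B}. We fix an irreducible component $\cR$ of the $15$-dimensional variety of pairs $(C,\eta)$ which dominates $\A_5$. In the rest of this section $(C,\eta)$ is a very general point of $\cR$. In particular $P$ is simple.

The space $H^1(S,A-L)$ is dual to $H^1(S,-2A)$ and has dimension $1$. The Mukai bundle is the non-split extension
\[ 0\longrightarrow\cO_S(A)\longrightarrow\cU\longrightarrow\cO_S(L)\longrightarrow0 \, . \]
It is globally generated, with $\det\cU=H$, $c_2(\cU)=2$ and $h^0(\cU)=5$. Its sections restrict injectively to $C$. The extension does not split on $C$, because $H^1(S,A-L-2H)$ is dual to $H^1(S,2L)=0$.

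The bundle $\Sym^2\cU$ has a filtration with quotients $2A$, $H$, $2L$, so that $h^0(\Sym^2\cU)=15$. After twisting by $-2H$ the quotients are $-2L$, $-H$, $-2A$. The first has no cohomology, and the connecting map $H^1(-2A)\to H^2(-H)$ is bijective by Serre duality and $p\neq2$. Therefore restriction gives an isomorphism
\begin{equation}\label{restr}
 H^0(S,\Sym^2\cU)\cong H^0(C,\Sym^2\cU) \, .
\end{equation}
Let $\disc:\Sym^2\cU\to\cO_S(2H)$ be the quadratic map with $\disc(uv)=(u\wedge v)^2$. For $b\in H^0(\Sym^2\cU)$ with $\disc b\neq0$ we put $C_b=\dv(\disc b)\in|2H|$.

For $M\in P$ the bundle $M\otimes\pi^*\cU$ on $\tilde C$ has rank $2$ and Euler characteristic $0$. The determinant of cohomology exhibits
\[ \cD=\{M\in P \mid H^0(\tilde C,M\otimes\pi^*\cU)\neq0\} \]
as the zero scheme of a section of a line bundle of class $4\Theta$. Let $s\in H^0(M\otimes\pi^*\cU)$. Using a trivialization of $\Nm M$ we form
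\[ b(s)=s\cdot\iota^*s\in H^0(C,\Sym^2\cU) \, , \qquad
   \omega(s)=s\wedge\iota^*s\in H^0(C,K_C\otimes\eta) \, . \]
By \eqref{restr} we can regard $b(s)$ as a section on $S$. Then
\begin{equation}\label{square}
 \disc b(s)|_C=\omega(s)^2 \, .
\end{equation}

\begin{lem}\label{small}
The points $M\in P$ admitting a section $s\neq0$ with $\omega(s)=0$ form a set of dimension at most $3$.
\end{lem}

\prf
If $\omega(s)=0$, the line subbundle of $\pi^*\cU$ defined by $s$ is $\iota$-invariant. So it equals $\pi^*N$ for a line subbundle $N\subset\cU|_C$. Then $M\otimes\pi^*N=\cO(\tilde D)$ with $\tilde D$ effective and $\pi_*\tilde D\in|2N|$. It suffices to show that $N$ and a divisor in $|2N|$ together depend on at most $3$ parameters.

Put $a=\deg N\geq0$. From $5\leq h^0(N)+h^0(K_C-N)$ and Riemann--Roch we get $h^0(N)\geq a/2$. Either $N=A|_C$, or $N$ is a proper subsheaf of $L|_C$, because the extension does not split. Thus $a\leq5$, and \eqref{clifford} excludes $a=3$ and $a=5$. For $a=0$ there are finitely many possibilities. For $a=1,2$ the bundle $N$ is effective and $\dim|2N|\leq1$. Let $a=4$. Then $\dim|2N|\leq3$, and $N$ is $A|_C$ or a pencil of the form $L|_C(-x-y)$. There are only finitely many such pencils, since $h^0(C,L)=3$ by \eqref{clifford} and $|L|$ maps $C$ birationally onto its image.
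\eop

Let $\cD^\circ\subset\cD$ be the open set where $H^0(M\otimes\pi^*\cU)$ is spanned by one section $s$, and $\omega(s)\neq0$.

\begin{prp}\label{reduced}
The scheme $\cD$ is a reduced divisor. The set $\cD^\circ$ is smooth and dense in $\cD$, and its conormal line at $M$ is spanned by $\omega(s)$.
\end{prp}

\prf
Locally on $P$ the cohomology of $M\otimes\pi^*\cU$ is computed by a square matrix whose determinant defines $\cD$. The derivative of this matrix in a direction $v\in T_MP$ induces the cup product $H^0\to H^1$ with $v$. The Serre dual of $H^1$ is $H^0(\iota^*M\otimes\pi^*\cU)$, and
\[ \langle v\cup s,\iota^*s\rangle=\langle v,\omega(s)\rangle \, . \]
Let $M$ be a general point of an irreducible component of $\cD_{\rm red}$. This component has dimension at least $4$, and $h^0$ is constant on it near $M$. Hence all $\omega(s)$ lie in its conormal space, which has dimension at most $1$. By Lemma \ref{small} the quadratic map $s\mapsto\omega(s)$ has no non-trivial zero. So the conormal space and $H^0$ both have dimension $1$, and $M\in\cD^\circ$. At a point of $\cD^\circ$ the differential of the determinant is a non-zero multiple of $\omega(s)$.
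\eop

In characteristic $0$ the dominance in the next statement follows from the simplicity of $P$ alone. We give an argument which also works for $p>2$.

\begin{prp}\label{gauss}
The map $\cD^\circ\to|K_C\otimes\eta|=\PP^4$, $M\mapsto\dv\omega(s)$, has finite fibres. In particular it is dominant on each component.
\end{prp}

\prf
Fix $\omega\neq0$ and consider the $(M,s)$ with $\omega(s)=\omega$. By \eqref{square} the curves $C_{b(s)}$ lie in a fixed pencil through $C$. The closure of the set of all $C_b$ has dimension at most $14$, so it does not contain $C$ and meets this pencil in finitely many points. We may therefore also fix $g=\disc b(s)$. As $\eta\neq0$, the section $g$ is not a square.

Let $X$ be the minimal resolution of the normalized double cover of $S$ given by $\sqrt g$, and write $\iota$ for its involution. Putting $\sqrt g=\omega$ defines an equivariant map $\tilde C\to X$. The two linear factors of $b(s)$ define two saturated, hence invertible, subsheaves of the pull-back of $\cU$ to $X$. Away from the zeros of $\omega$, one of them restricts on $\tilde C$ to the image of $s:M^{-1}\to\pi^*\cU$. So $M$ comes from $\Pic(X)$, up to a divisor supported on a fixed finite set. It follows that $M^2=M\otimes\iota^*M^{-1}$ lies in one of countably many translates of the image of the abelian variety
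\[ Q=(1-\iota^*)\Pic^0(X)_{\rm red} \]
in $P$. We claim that $\dim Q\leq4$. Since $P$ is simple, this image is then trivial. So the fibre is countable, and hence finite.

The involution acts as $-1$ on $Q$ and fixes its points of order $2$. Such a point defines an \'etale double cover of $X$ whose function field is Galois of degree $4$ over $\Bbbk(S)$. The Galois group is not cyclic, because the inertia group of a branch curve has order $2$ and maps onto $\langle\iota\rangle$. So the cover is induced by a double cover of $S$ branched along some components of $\dv g$. As $\Pic(S)$ is torsion free, these components determine the cover. There are at most $H\cdot2H=10$ components, and the cover given by $\sqrt g$ becomes trivial on $X$. Thus $2^{2\dim Q}\leq2^9$.
\eop

\section{Contact pencils}

We now move the curve $C$ while keeping $b(s)$ fixed. This produces complete rational curves in the universal divisor $\cD$, and we compute their degrees.

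\medskip
We call a line $\ell\subset|2H|$ a contact pencil if its base scheme is a divisor $2D$ on a smooth member $C$, where $D$ consists of ten distinct points not lying in a hyperplane. Then $h^0(C,2K_C-D)=5$, so that $h^0(S,I_D(2H))=6$.

\begin{lem}\label{four}
The contact pencils containing a given reduced curve $C_0$ form a family of dimension at most $4$.
\end{lem}

\prf
Consider a smooth irreducible family of such pencils, given by sections $g\in H^0(C_0,2H)$ up to scalars. After shrinking it we may assume that the set of singular points of $C_0$ lying in $D$ is constant. A tangent vector $\dot g$ vanishes at these points. Near any other point of $D$, a small deformation of $g$ is a unit times $z^2+a_1z+a_2$, where $z$ is a parameter on $C_0$. On our family $4a_2=a_1^2$, so $\dot g$ vanishes at this point too. Hence the tangent space lies in the quotient of $H^0(S,I_D(2H))$ by the $2$-dimensional space of the pencil.
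\eop

Let $\cZ$ be an irreducible component, dominating $\cR$, of the variety of triples $(C,\eta,M)$ with $M\in\cD^\circ$. It has dimension $19$. To a point of $\cZ$ we attach $b=b(s)$, $D=\dv\omega(s)$ and the pencil $\ell$ spanned by $C$ and $C_b$.

\begin{prp}\label{general}
For a general point of $\cZ$, the pencil $\ell$ is a contact pencil whose members are irreducible and have at most one node and no other singularity. Moreover $b$ has no zeros on $S$ and $C_b$ is smooth.
\end{prp}

\prf
By Proposition \ref{gauss} the divisor $D$ is general in $|K_C\otimes\eta|$. This system has no base points, as $C$ is not hyperelliptic. It maps $C$ onto a curve of degree at least $4$, hence with degree at most $2$ and separably. So $D$ is reduced. By \eqref{square} and $\eta\neq0$, the line $\ell$ is a contact pencil.

Suppose that $\ell$ has a member $2R+R'$ with $R>0$ and $R'\geq0$. Then $R|_C\leq D$. There are finitely many possible classes for $R$, so for one of them the addition map
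\[ \big|R|_C\big|\times\big|K_C\otimes\eta\,(-R|_C)\big|\longrightarrow|K_C\otimes\eta| \]
is surjective. If the second system has degree $0$, then $R'=0$, $R\sim H$ and $\eta=0$. Otherwise both systems have positive dimension, since there are no base points, and their dimensions add up to at least $4$. By \eqref{clifford} their degrees add up to at least $12$ instead of $10$. Hence all members of $\ell$ are reduced.

The pair $(\ell,C)$ determines $D$ and $\eta$, and so it determines $M$ up to finitely many choices. Thus $\ell$ varies in a family of dimension at least $18$. The curves in $|2H|$ which are neither smooth nor one-nodal form a set of dimension at most $13$ \cite{K}. By Lemma \ref{four} the reduced ones lie on at most a $17$-dimensional family of contact pencils. So the general $\ell$ avoids them. A one-nodal member is irreducible, because its dualizing sheaf is base point free.

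Again by Lemma \ref{four}, the general fibre of $\cZ\to\PP(H^0(\Sym^2\cU))=\PP^{14}$ has dimension at most $4+1$. So $b$ is general. It has no zeros, since $\Sym^2\cU$ is globally generated of rank $3$. At any $y\in S$ the derivative of $\disc$ at $b(y)\neq0$ is non-zero, so a node of $C_b$ at $y$ can be smoothed by varying $b$. Hence $C_b$ is smooth.
\eop

\begin{prp}\label{curve}
Let $(C,\eta,M)$ be a general point of $\cZ$. Then there is a morphism $x:\Gamma=\PP^1\to\cX$ which passes through $(P,M)$, is induced on an open set by a curve in $\cZ$ through $(C,\eta,M)$, and satisfies
\[ \lambda\cdot\Gamma=7 \, , \qquad \delta\cdot\Gamma=54 \, , \qquad \cJ\cdot\Gamma=4 \, , \qquad j^*\Delta\cdot\Gamma=50 \, . \]
The conormal lines of the divisors $\cD$ along $\Gamma$ span a line subbundle of degree $3$ of the Hodge bundle.
\end{prp}

\prf
Let $\cC\subset S\times\ell$ be the total space of the pencil. Its relative dualizing sheaf is $H\boxtimes\cO(1)$, which has self-intersection $25$ and direct image of degree $6$. By Noether's formula the weighted number of nodes in the fibres is $12\cdot6-25=47$. Each point of $D$ is singular on exactly one member of $\ell$. There $\cC$ has a singularity of type $A_1$, and the node counts twice. Elsewhere $\cC$ is smooth. So $10$ members have their node in $D$, and $27$ members have their node outside $D$.

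Let $\PP(\cU)$ be the bundle of rank $1$ quotients of $\cU$ and $\xi$ its tautological class. By Proposition \ref{general} the zero locus $X\in|2\xi|$ of $b$ is a smooth double cover of $S$ branched along $C_b$. Put $\cM=\cO_X(\xi-H)$. Then $\cM^{-1}$ is the subbundle of the pull-back of $\cU$ given by a linear factor of $b$. From $\xi(\xi-H)=-c_2(\cU)$ we get
\[ \Nm\cM=\cO_S \, , \qquad (\cM\cdot\cM)=2\xi(\xi-H)^2=-4 \, . \]
Since $b$ has no zeros, neither has $s$. So $s$ defines a map $\tilde C\to X$ under which $\cM$ pulls back to $M$.

Let $\Gamma\to\ell$ be the double cover branched at $C_b$ and at one further smooth member different from $C$. Let $\cC_\Gamma$ be the pull-back of $\cC$, and $\tilde\cC$ the normalization of $\cC_\Gamma\times_SX$. The divisor of $g=\disc b$ on $\cC_\Gamma$ is twice the sum of the fibre $C_b$ and the ten sections given by $D$. Hence $\tilde\cC\to\cC_\Gamma$ is \'etale outside the $20$ singular points. At such a point the section generates the local class group, so the cover is locally the quotient of a smooth surface by $-1$. Thus $\tilde\cC$ is smooth. Its $20$ corresponding fibres are irreducible with one node, whose branches are preserved by $\iota$. Their Prym varieties are abelian \cite{B}.

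Let $C_0$ be one of the other $27$ nodal members. Its double cover has two nodes, exchanged by $\iota$, and is irreducible. Indeed, otherwise $D$ would be the divisor of a section of $H$ on the normalization of $C_0$. These sections form a space of dimension $6$, so they come from $S$, and $D$ would lie in a hyperplane. The Prym variety of this cover has torus rank $1$. The anti-invariant cycles of the dual graph are generated by the difference of the two loops. Its square under the monodromy pairing is $2$ for the Jacobian, hence $1$ for the Prym polarization. We obtain a morphism $\Gamma\to\fA_5'$ which meets $\delta$ transversally in $54$ points. In particular $\cX\times_{\fA_5'}\Gamma$ is the N\'eron model of its generic fibre.

The relative dualizing sheaf of $\tilde\cC$ is the pull-back of that of $\cC$ and has self-intersection $100$. The fibres have $2\cdot54+20=128$ nodes. So the Hodge bundle of $\tilde\cC$ has degree $228/12=19$. Its invariant part has degree $12$, which gives $\lambda\cdot\Gamma=7$.

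On each smooth fibre of $\tilde\cC$ the bundle $\cM$ defines a point of the kernel of the norm. This point lies in the identity component for $\tilde C$, and hence for every smooth fibre. By the N\'eron property we get the morphism $x$. The fibres of $\tilde\cC$ are irreducible. On $\Pic^0(\tilde\cC/\Gamma)$ the rigidified extension of the diagonal Poincar\'e bundle is therefore the inverse of the Deligne self-pairing (cf.\ \cite{MB}), and it restricts to $2\cJ$ on the Prym scheme. As $\tilde\cC\to X$ has degree $2$, we find $2\,\cJ\cdot\Gamma=-2(\cM\cdot\cM)=8$. Now \eqref{normal} gives $j^*\Delta\cdot\Gamma=50$.

Finally, on every fibre the tautological section $s$ of $\cM\otimes\cU$ has $\omega(s)=\sqrt g$. So the general fibre gives a point of $\cZ$, and $\sqrt g$ spans its conormal line by Proposition \ref{reduced}. The relative dualizing sheaf of $\tilde\cC$ is $H\otimes\cO_\Gamma(2)$. The section $\sqrt g$ of $H$ vanishes simply on the fibre over $C_b$ and on no other fibre. Hence it defines a subbundle $\cO_\Gamma(3)\subset\EE|_\Gamma$.
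\eop

\section{Forms of small slope}

We first identify $\cD$ with the divisor of the leading Fourier--Jacobi coefficient of $\Phi$. The main theorem then follows by restricting modular forms to the curves $\Gamma$.

\begin{lem}\label{taylor}
Let $G$ be an effective divisor on $\cX$. Let $a\geq0$ be the multiplicity of $G|_P$ along $\cD$ at a very general point $(C,\eta,M)$ of $\cZ$, and let $\Gamma$ be the corresponding curve. Then $G\cdot\Gamma\geq-3a$.
\end{lem}

\prf
Expand the equation of $G$ along the section $x$ in the fibre directions. The first non-zero term is a section of $\Sym^a\EE|_\Gamma\otimes x^*\cO(G)$. At a general point of $\Gamma$ it is a multiple of the $a$-th power of the conormal vector of $\cD$. So it is a section of the line subbundle $\cO_\Gamma(3a)\otimes x^*\cO(G)$.
\eop

\begin{thm}\label{boundary}
We have $m(\Phi)=2$. The divisor $\cE\subset\cX$ of the leading Fourier--Jacobi coefficient of $\Phi$ is reduced, and each of its components dominates $\A_5$. For very general $(C,\eta)\in\cR$ its restriction to $P$ is $\cD$.
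\end{thm}

\prf
Put $m=m(\Phi)\geq2$. Then $\cE\cdot\Gamma=98-50m$. By Lemma \ref{taylor} every component of $\cD$ occurs in $\cE|_P$ with multiplicity at least $(50m-98)/3>0$. The classes of $\cD$ and $\cE|_P$ are $4\Theta$ and $2m\Theta$, and $\cD$ is reduced. Hence $(50m-98)/3\leq m/2$. This gives $m=2$ and $\cE|_P=\cD$.

Since the fibres of $\varpi$ are integral, we can write $\cE=\cE'+\varpi^*V$, where $V$ is effective and all components of $\cE'$ dominate $\A_5$. The divisor $\cE'$ is reduced, because $\cE'|_P=\cD$. It remains to show that $V=0$. Let $\alpha$ and $\beta$ be the integers attached to $V$ by Lemma \ref{picard}. We have $\cE\cdot\Gamma=-2$, and $\cE'\cdot\Gamma\geq-3$ by Lemma \ref{taylor}. As $\Gamma$ passes through a general point of $\A_5$, it follows that
\[ 7\alpha-54\beta=V\cdot\Gamma\in\{0,1\} \, . \]
Next take a complete curve in $\fA_5$ through a general point. After a finite base change, $\cX$ has a torsion section over it which does not lie in $\cE'$. On this section $\cJ$ and $\delta$ have degree $0$, so $\cE'$ has degree $(14-\alpha)\deg\lambda$. Thus $0\leq\alpha\leq14$. In this range $7\alpha\equiv0$ or $1$ modulo $54$ only for $\alpha=0$. Then $\beta=0$ and $V=0$.
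\eop

In particular each component of $\cE$ is dominated by some $\cZ$, and so it is swept out by curves $\Gamma$.

\begin{thm}\label{gap}
Let $\Bbbk$ have characteristic different from $2$. Let $f\neq0$ be a Siegel modular form over $\Bbbk$ of degree $6$ and weight $k$ with $7k<50\,m(f)$. Then $f=\Phi f'$, where $f'$ is a Siegel modular form of weight $k-14$ and vanishing order $m(f)-2$.
\end{thm}

\prf
Let $E=\dv\Phi-2\Delta$ on $\fA_6'$, so that $j^*E=\cE$. Let $E_1$ be a prime component of $E$. Its numerical class is $\alpha\lambda-\beta\Delta$ with $\alpha>0$. If $E_1$ were disjoint from $\Delta$, then a curve in an abelian fibre of $\cX$ would give $\beta=0$, and $\Gamma$ would give $\alpha=0$. So $j^*E_1$ is a non-empty sum of components of $\cE$. As $\cE$ is reduced, so is $E$.

By Theorem \ref{boundary} no component of $E_1\cap\Delta$ lies in the singular locus of $\Delta$, and the intersection is generically reduced. Hence $E_1$ is regular at the generic points of $E_1\cap\Delta$, and there the equation of $\Delta$ is a uniformizer.

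Suppose that $f$ does not vanish on $E_1$. Let $n$ be the smallest order of $f|_{E_1}$ along a component of $E_1\cap\Delta$. Then $n\geq m(f)$. Being a divisor in a smooth stack, $E_1$ is Cohen--Macaulay, so the divisor $n\Delta|_{E_1}$ has no embedded components. Therefore $f|_{E_1}$ is a regular section of $k\lambda-n\Delta$ on all of $E_1$. By the choice of $n$ this section is non-zero on some component of $E_1\cap\Delta$. We pull it back to a curve $\Gamma$ through a general point of that component and obtain
\[ 0\leq7k-50n\leq7k-50\,m(f) \, , \]
a contradiction. So $f$ vanishes on $E$, and $f/\Phi$ is regular on $\fA_6$.
\eop

If $m(f)>0$ and $k\leq7m(f)$, then $f'$ again has weight at most $7m(f')$. A non-zero form of weight at most $0$ is a constant. By induction we obtain the following statement, which over $\C$ is due to Wang \cite{W}.

\begin{cor}\label{slope}
In every characteristic different from $2$, a non-zero Siegel modular form $f$ of degree $6$ and weight $k$ satisfies $k\geq7m(f)$. Equality holds exactly for the scalar multiples of the powers of $\Phi$.
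\end{cor}

Theorem \ref{gap} also says that $E$ is a fixed part of every linear system of slope less than $50/7$. Over $\C$ there is a form of weight $86$ and vanishing order $12$ which is prime to $\Phi$ (\cite{GIMS} and \cite{W}). Together these facts give

\begin{cor}\label{moving}
The moving slope of $\A_6$ is at least $50/7$ in every characteristic different from $2$. Over $\C$ it lies in the interval $[50/7,\,43/6]$, which has length $1/42$.
\end{cor}

\section{The Kodaira dimension of $\A_6$ in positive characteristic}

In this last section we determine the plurigenera of $\A_6$ for $p>13$.

\medskip
Call a rational pluricanonical form on a variety everywhere regular if it has no pole along any prime divisor of any normal birational model. Let $P_d$ be the dimension of the space of everywhere regular $d$-canonical forms. If there is a smooth projective model, these are its plurigenera. In general we use them to define the Kodaira dimension.

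\begin{thm}\label{kodaira}
If $p=0$ or $p>13$, then $P_d(\A_6)=1$ for even $d\geq0$ and $P_d(\A_6)=0$ for odd $d$. In particular $\A_6$ has Kodaira dimension $0$. For $3\leq p\leq13$ the Kodaira dimension is at most $0$.
\end{thm}

\prf
An everywhere regular $d$-canonical form pulls back to a section of $d(7\lambda-\Delta)$ on $\fA_6'$. By Corollary \ref{slope} it vanishes for odd $d$ and is a multiple of $\Phi^{d/2}$ for even $d$. It remains to show that the bicanonical form $\Omega$ defined by $\Phi$ is everywhere regular if $p=0$ or $p>13$. For $p=0$ this follows from Tai's extension theorem (\cite{T}, \cite[Proposition 5.1]{DSS}). We reduce the case $p>13$ to this one by the Reid--Tai argument.

Let $W$ be the ring of Witt vectors of $\Bbbk$, and choose a smooth toroidal compactification of the moduli stack over $W$. The form $\Omega$ is regular on its interior and on its generic fibre, hence on the whole stack. The automorphism group of a point embeds into the product of a finite subgroup of $\GL_i(\Z)$ and the automorphism group of a polarized abelian variety of dimension $6-i$ \cite[Chapter IV]{FC}. So its order has no prime factor greater than $13$. Thus, \'etale locally on the coarse space, the stack is the quotient of a smooth $W$-scheme $U$ by a group of order prime to $p$.

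Let $v$ be a divisorial valuation of $\Bbbk(\A_6)$. Choose such a chart around its centre and an extension $w$ of $v$ with centre on $U_\Bbbk$, normalized to have value group $\Z$. The ramification is tame, say of index $r$. If $r=1$, then $v(\Omega)=w(\Omega)\geq0$. Otherwise let $\sigma$ generate the inertia group. It has order $r$ and acts on the conormal line of $w$ by a primitive $r$-th root of unity $\zeta$, which we lift to $W$. At a closed point of the centre of $w$ choose coordinates $z_1,\ldots,z_{21}$ of $U$ over $W$ with
\[ \sigma^*z_i=\zeta^{a_i}z_i \, , \qquad 0\leq a_i<r \, . \]
Then $w(z_i)\geq a_i$. Write $\Omega=h\,(dz_1\wedge\ldots\wedge dz_{21})^2$, and give $z_i$ the weight $a_i$. Let $\mu$ be the least weight of a monomial occurring in the power series $h$ over $W$.

Put $c=\gcd(a_1,\ldots,a_{21})$. On the generic fibre consider the weighted blow-up with weights $a_i/c$. Its exceptional divisor is fixed pointwise by $\sigma$, so it has ramification index at least $r$ over the coarse space. The result in characteristic $0$ gives
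\[ \frac{\mu}{c}+2\Big(\sum_i\frac{a_i}{c}-1\Big)\geq2(r-1) \, , \]
and hence $\mu+2\sum a_i\geq2r$. On the special fibre we have $w(h)\geq\mu$, and the wedge product of the forms $dz_i/z_i$ has at most a simple pole along $w$. Therefore
\[ r\,v(\Omega)+2(r-1)=w(\Omega)\geq\mu+2\Big(\sum_ia_i-1\Big)\geq2(r-1) \, . \]
So $v(\Omega)\geq0$.
\eop

\end{document}
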